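\documentclass[11pt,letterpaper]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,mathtools,stmaryrd,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Dip}{\mathsf{Dip}}
\newcommand{\Ord}{\mathsf{Ord}}
\newcommand{\free}{\mathrm{free}}
\newcommand{\fl}[1]{\lfloor #1 \rfloor_N}
\newcommand{\ce}[1]{\lceil #1 \rceil_N}

\title[A short proof of tightness]{A short proof of tightness for $(H,H^{RW})$-Gibbsian line ensembles}
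\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Dimitrov and Wu proved that a sequence of $(H,H^{RW})$-Gibbsian line ensembles is tight, with Brownian Gibbsian limit points, as soon as the one-point laws of the top curves stay close to an inverted parabola. We give a short and self-contained proof of this theorem, under weaker hypotheses on the random walk.

The main observation is that each curve is \emph{nearly concave}: it is unlikely to dip far below a line between two times at which it lies above that line. As for concave functions, this one-sided estimate controls the minimum, the maximum and the modulus of continuity. The proof needs no lower bound on the acceptance probability of the ensemble, no strong coupling with Brownian bridges, and no construction of a monotone coupling.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

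\section{Introduction and main results}\label{S1}

\subsection{Preface}\label{S1.1}
A Gibbsian line ensemble is a family of labeled random curves which, inside any finite window, look like independent bridges reweighted by an interaction between neighboring curves. The central example is the parabolic Airy line ensemble. There the bridges are Brownian and the interaction forbids contact, a structure that Corwin and Hammond \cite{CH14} named the \emph{Brownian Gibbs property}. Many models in the Kardar--Parisi--Zhang class carry a discrete version of it. In the log-gamma polymer, for instance, the bridges are random walks and crossings are penalized rather than forbidden.

Convergence of such a model to the Airy line ensemble can be proved in two stages. One shows that the rescaled ensembles are tight with Brownian Gibbsian limit points, and then identifies the limit through a characterization theorem \cite{DM21,AH23}. For a large class of soft interactions, including that of the log-gamma polymer, Barraquand, Corwin and Dimitrov \cite{BCD21} proved tightness of the top curve. Dimitrov and Wu \cite{DW21} then completed the first stage for the whole ensemble, using only one-point information about the top curve. The aim of the present paper is to give a short proof of their theorem.

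\subsection{Main results}\label{S1.2}
We write $\llbracket a,b\rrbracket=[a,b]\cap\Z$, and we extend functions on integer intervals by linear interpolation. Fix $\alpha,\lambda>0$, $p\in\R$ and two functions $H$ and $H^{RW}$. For each $N\in\N$ let $(L^N_1,\dots,L^N_N)$ be random real functions on $\llbracket T_N^-,T_N^+\rrbracket$ with the partial $(H,H^{RW})$-Gibbs property, see Definition \ref{DefGibbs}. Informally, the curves are random walks with jump density $G=e^{-H^{RW}}$, reweighted by the factors $e^{-H(L^N_{i+1}(m+1)-L^N_i(m))}$. We make three assumptions.

\medskip\noindent
{\bf Assumption 1.} There are numbers $0<\psi(N)\to\infty$ with $T_N^-<-\psi(N)N^\alpha$ and $T_N^+>\psi(N)N^\alpha$.

\medskip\noindent
{\bf Assumption 2.} For each $\epsilon>0$ there is $\phi(\epsilon)\in(0,\infty)$ such that for all $n\in\Z$
\[
\limsup_{N\to\infty}\PP\Big(\big|N^{-\alpha/2}\big(L_1^N(\lfloor nN^\alpha\rfloor)-pnN^\alpha\big)+\lambda n^2\big|\ge\phi(\epsilon)\Big)\le\epsilon .
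\]

\noindent
{\bf Assumption 3.} The function $H^{RW}:\R\to\R$ is convex and $\int_\R G=1$. The function $H:[-\infty,\infty)\to[0,\infty)$ is continuous, non-decreasing and convex. As $x\to\infty$ we have $H(x)\to\infty$ and $x^2H(-x)\to0$.

\medskip
Put $\Lambda(\theta)=\log\int_\R e^{\theta x}G(x)\,dx$. By convexity of $H^{RW}$, the function $\Lambda$ is finite exactly on the open interval between the limiting slopes of $H^{RW}$ at $\pm\infty$. By Fatou's lemma, the strictly convex function $\Lambda(\theta)-p\theta$ tends to infinity at both ends of this interval. So there is a unique $\theta_p$ with $\Lambda'(\theta_p)=p$, and we set $\sigma_p=\Lambda''(\theta_p)^{1/2}$. Define
\[
\cL^N_i(t)=\sigma_p^{-1}N^{-\alpha/2}\big(L_i^N(tN^\alpha)-ptN^\alpha\big)\qquad\text{for $i\le N$ and $|t|\le\psi(N)$.}
\]
We continue these curves as constants outside $[-\psi(N),\psi(N)]$ and put $\cL_i^N=0$ for $i>N$. Then $\cL^N=(\cL^N_i)_{i\ge1}$ is a random element of $C(\N\times\R)$. All spaces of continuous functions carry the topology of locally uniform convergence.

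\begin{theorem}\label{Main}
Suppose that Assumptions 1, 2 and 3 hold. Then:
\begin{enumerate}[label=(\roman*)]
\item the sequence $\cL^N$ is tight in $C(\N\times\R)$;
\item each of its subsequential limits has the Brownian Gibbs property of Definition \ref{DefBGP}.
\end{enumerate}
\end{theorem}

\begin{remark}
Theorem \ref{Main} contains \cite[Theorem 1.4]{DW21}. That result places four further conditions on $H^{RW}$, among them a Gaussian bound on one tail of $G$, in order to use the strong coupling of \cite{DWkmt}. We do not need them, so that $G(x)=e^{-|x|}/2$ is allowed, for example. Tightness of the $k$-th curve is proved below by resampling only the top $k$ curves. The same proof therefore gives \cite[Theorem 3.4]{DW21}, the version for a fixed finite number of curves.
\end{remark}

The proof in \cite{DW21} follows the scheme of \cite{CH14,CH16}. One bounds the curves from above and below. One then shows that the \emph{acceptance probability}, the normalizing constant of the Gibbs measure with the random boundary data of the ensemble, is rarely small. This lets the curves inherit their modulus of continuity from free bridges, and it is the most delicate part of the argument. Versions of this comparison appear in \cite{DFF21,Ser21,ACH24,HKS25,Arc26}, and a considerably simplified one for interlacing walks appears in \cite{Dim24}.

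We dispense with this step. A concave function that is bounded below at two points is bounded below between them. An upper bound at one point then bounds it above, and a bounded concave function is Lipschitz away from the boundary. Proposition \ref{Criterion} shows that these three implications survive, with equicontinuity as the last conclusion, when concavity holds only up to errors of Brownian size. Concavity is a one-sided property. To check it we may therefore lower the boundary data until the curves are far apart and almost free.

Several ingredients come from earlier work. Monotonicity and resampling on random intervals are the tools of \cite{CH14}, which also uses a chord to bound the maximum. The induction on the label, and the use of the parabola to keep the lower curves from escaping, go back to \cite{CH16} and are used in \cite{DFF21,DW21}. Lemmas \ref{Limit} and \ref{Tube} are variants of estimates in \cite[Section 6]{DW21}, and Section \ref{S3.3} is the usual passage to the limit. In Lemma \ref{Key1} we lower the bottom boundary while keeping its value at one point, an idea from \cite[Section 4.1]{Dim24}; see also \cite[Section 10]{ACH24}.

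The closest precedent for our treatment of the modulus of continuity is due to Dauvergne and Vir\'ag \cite{DV21}. They prove tightness at the edge of Dyson Brownian motion from stochastic domination and quantitative one-point tail bounds for each curve. See also \cite{DNV19} for a short argument that starts from finite-dimensional convergence of all curves. What we add is Proposition \ref{Criterion}, which needs no such input, and the induction built on it. No result from these papers is used in our proofs. Beyond textbook facts about weak convergence and Brownian bridges, we rely only on Donsker's theorem and the local limit theorem for densities.

\subsection*{Outline}
Section \ref{S2} contains the definitions, and states two classical facts: stochastic monotonicity and the invariance principle for bridges. In Section \ref{S3} we prove the tightness criterion and deduce Theorem \ref{Main} from three key lemmas, which are proved in Section \ref{S4}. Sections \ref{S5} and \ref{S6} prove the statements about Gibbs measures with deterministic boundary data.

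\section{Gibbsian line ensembles}\label{S2}

\subsection{Continuous and discrete line ensembles}\label{S2.1}
All Brownian bridges have diffusion parameter $1$.

\begin{definition}\label{DefBGP}
A random element $\cL$ of $C(\N\times\R)$ has the \emph{Brownian Gibbs property} if almost surely $\cL_1>\cL_2>\cdots$ on $\R$, and the following holds for all $1\le j\le k$ and $a<b$. Given the values of $\cL$ outside $\llbracket j,k\rrbracket\times(a,b)$, the curves $\cL_j,\dots,\cL_k$ on $[a,b]$ have the law of independent Brownian bridges $B_i$ from $\cL_i(a)$ to $\cL_i(b)$, conditioned on $\cL_{j-1}>B_j>\dots>B_k>\cL_{k+1}$ on $[a,b]$. Here $\cL_0=\infty$.
\end{definition}

\begin{definition}\label{DefGibbs}
Random functions $L_1,\dots,L_K$ on an integer interval have the \emph{partial $(H,H^{RW})$-Gibbs property} if the following holds for all $1\le j\le k<K$ and all $m_0<m_1$ in the interval. Given all other values, the values $L_i(m)$ with $j\le i\le k$ and $m_0<m<m_1$ have a joint density proportional to
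\[
\prod_{m=m_0}^{m_1-1}\ \prod_{i=j}^kG\big(L_i(m+1)-L_i(m)\big)\prod_{i=j-1}^ke^{-H(L_{i+1}(m+1)-L_i(m))},\qquad\text{where }L_0=\infty .
\]
\end{definition}

We only use the case $j=1$, which we now rewrite in rescaled coordinates. Put $\Delta=N^{-\alpha}$ and call the elements of $\Delta\Z$ \emph{grid points}. Let $\fl{t}$ and $\ce{t}$ be $t$ rounded down and up to the grid. For $I=[s,t]$ let $I_N=[\fl{s},\ce{t}]$. Define
\[
q(x)=\sigma_p\,e^{\theta_p(p+\sigma_px)-\Lambda(\theta_p)}G(p+\sigma_px)\qquad\text{and}\qquad H_N(x)=H\big(p+\sigma_p\Delta^{-1/2}x\big).
\]
Then $q$ is a probability density with mean $0$ and variance $1$. It is positive and log-concave, hence continuous and bounded. By Assumption 3,
\begin{equation}\label{HN}
H_N(x)\to\infty\quad\text{and}\quad\Delta^{-1}H_N(-x)\to0\quad\text{as $N\to\infty$, for each $x>0$.}
\end{equation}

Fix $k\in\N$, grid points $a<b$ and $\vec x,\vec y\in\R^k$. Consider the random walk that makes a jump $\Delta^{1/2}\xi$ in each time step $\Delta$, where $\xi$ has density $q$. Let $\PP_{N,\free}^{a,b,\vec x,\vec y}$ be the law of $k$ independent bridges $X_1,\dots,X_k$ of this walk, with $X_i(a)=x_i$ and $X_i(b)=y_i$. We interpolate linearly. All bridges, including Brownian ones, are continued as constants outside $[a,b]$, so that they are elements of $C(\R)$.

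A \emph{floor} is a function $g$ on the grid with values in $[-\infty,\infty)$. Given a floor, set
\begin{equation}\label{Weight}
W=\exp\bigg(-\sum_{i=1}^k\ \sum_{t\in\Delta\Z\cap(a,b]}H_N\big(X_{i+1}(t)-X_i(t-\Delta)\big)\bigg)\in(0,1],\qquad\text{where }X_{k+1}=g.
\end{equation}
Let $\QQ_N^{a,b,\vec x,\vec y,g}$ be the measure with density $W/\EE[W]$ with respect to $\PP_{N,\free}^{a,b,\vec x,\vec y}$.

Let $\cF_k(a,b)$ be the $\sigma$-algebra generated by the values of $\cL^N$ outside $\llbracket1,k\rrbracket\times(a,b)$. The exponential tilt in $q$ does not change the law of a bridge. Hence, for $k<N$ and grid points $a<b$ in $[-\psi(N),\psi(N)]$, Definition \ref{DefGibbs} gives that
\begin{equation}\label{Gibbs}
\text{given $\cF_k(a,b)$, the law of $(\cL^N_1,\dots,\cL^N_k)$ on $[a,b]$ is $\QQ_N^{a,b,\vec x,\vec y,g}$,}
\end{equation}
where $x_i=\cL_i^N(a)$, $y_i=\cL^N_i(b)$ and $g=\cL^N_{k+1}$. We always apply this with $k$ fixed and $a,b$ bounded, so by Assumption 1 it is available for all large $N$.

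\subsection{Monotonicity and convergence of bridges}\label{S2.2}
An event is \emph{increasing} if it is preserved when the curves are raised pointwise. The next two lemmas are proved in Sections \ref{S5} and \ref{S6.1}.

\begin{lemma}\label{Mon}
If $\vec x\le\vec x\,'$, $\vec y\le\vec y\,'$ and $g\le g'$ coordinatewise, then $\QQ_N^{a,b,\vec x,\vec y,g}(E)\le\QQ_N^{a,b,\vec x',\vec y',g'}(E)$ for every increasing event $E$.
\end{lemma}

\begin{lemma}\label{Free}
\leavevmode
\begin{enumerate}[label=(\roman*)]
\item Let $a_N\to a$ and $b_N\to b>a$ be grid points, and let $\vec x^N\to\vec x$ and $\vec y^N\to\vec y$. Then $\PP_{N,\free}^{a_N,b_N,\vec x^N,\vec y^N}$ converges weakly to the law of independent Brownian bridges $B_i$ from $(a,x_i)$ to $(b,y_i)$.
\item Let $k=1$. For every affine function $\ell$ and all $D,v>0$,
\[
\limsup_{N\to\infty}\ \sup_{a,b\in\Delta\Z,\ 0<b-a\le D}\ \PP_{N,\free}^{a,b,\ell(a),\ell(b)}\Big(\max_{[a,b]}|X_1-\ell|\ge v\Big)\le2e^{-2v^2/D}.
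\]
\end{enumerate}
\end{lemma}

\section{Tightness of $(H,H^{RW})$-Gibbsian line ensembles}\label{S3}

\subsection{Nearly concave curves}\label{S3.1}
This subsection makes no use of the Gibbs property.

\begin{definition}\label{DefDip}
Let $I$ be a compact interval of length $|I|>0$, let $\ell$ be an affine function and let $u>0$. We denote by $\Dip(I,\ell,u)$ the closed set of $f\in C(\R)$ for which there are $s<t<s'$ in $I$ with
\[
f(s)\ge\ell(s),\qquad f(t)\le\ell(t)-u,\qquad f(s')\ge\ell(s').
\]
A sequence $f^N$ of random elements of $C(\R)$ is \emph{nearly concave} if there are $C,c>0$ such that for all $I$, $\ell$ and $u$
\begin{equation}\label{NC}
\limsup_{N\to\infty}\PP\big(f^N\in\Dip(I,\ell,u)\big)\le Ce^{-cu^2/|I|}.
\end{equation}
\end{definition}

\begin{proposition}\label{Criterion}
A nearly concave sequence $f^N$ is tight in $C(\R)$ if it satisfies the following two conditions.
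\begin{enumerate}[label=(\alph*)]
\item For each $n\in\N$, the sequence $\max(f^N(\fl{n}),0)$ is tight.
\item For all $r\in\N$ and $\epsilon>0$ there are $M>0$ and compact intervals $I^-\subset(-\infty,-r)$ and $I^+\subset(r,\infty)$ such that $\limsup_N\PP(\max_{I^\pm}f^N<-M)\le\epsilon$ for both signs.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $r\in\N$. By \cite[Theorem 7.3]{Bil99}, it is enough to control the minimum, the maximum and the modulus of continuity of $f^N$ on $[-r,r]$.

\medskip\noindent
{\bf Step 1.} We bound the minimum. Take $M$ and $I^\pm$ from (b), and let $I$ be the convex hull of $I^-\cup I^+$. If $f$ is at least $-M$ somewhere in each of $I^\pm$, and $\min_{[-r,r]}f\le-M-u$, then $f\in\Dip(I,-M,u)$. Hence
\[
\limsup_{N\to\infty}\PP\Big(\min_{[-r,r]}f^N\le-M-u\Big)\le2\epsilon+Ce^{-cu^2/|I|}.
\]
Since $\epsilon$ is arbitrary, $\lim_{h\to\infty}\limsup_N\PP(\min_{[-r,r]}f^N\le-h)=0$, and this holds for every $r$.

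\medskip\noindent
{\bf Step 2.} We bound the maximum. For $h>0$ let $\ell$ be the affine function with $\ell(r+1)=h$ and $\ell(r+2)=-h$. It is at most $(4r+3)h$ on $[-r,r]$, and at least $h$ at the point $t=\fl{r+1}\in(r,r+1]$. So if $\max_{[-r,r]}f^N\ge(4r+3)h$, then
\[
f^N(t)>h/2,\qquad\text{or}\qquad f^N(r+2)<-h,\qquad\text{or}\qquad f^N\in\Dip([-r,r+2],\ell,h/2).
\]
Let $N\to\infty$ and then $h\to\infty$. The probabilities of these three events vanish by (a), Step 1 and \eqref{NC}, respectively.

\medskip\noindent
{\bf Step 3.} We bound the modulus of continuity. Fix $M,\epsilon>0$ and let $0<\delta\le\epsilon/(2M)$. For $j\in\Z$ put
\[
\ell_j(x)=\epsilon(j-x/\delta)\qquad\text{and}\qquad I^j=\{x:|\ell_j(x)|\le M\}.
\]
The interval $I^j$ has center $j\delta$ and length $2M\delta/\epsilon\le1$. Suppose that
\begin{equation}\label{Drop}
|f|\le M\text{ on }[-r-1,r+1],\quad\text{and}\quad f(s)-f(t)\ge3\epsilon\text{ for some $s,t\in[-r,r]$ with $s<t\le s+\delta$.}
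\end{equation}
Choose $j$ with $f(s)-\epsilon<\ell_j(s)\le f(s)$. Then $\ell_j(t)\ge\ell_j(s)-\epsilon>f(t)+\epsilon$. In particular $M\ge\ell_j(s)>\ell_j(t)>-M$. So $I^j$ contains $s$ and $t$, it lies in $[-r-1,r+1]$, and its right endpoint $s'>t$ satisfies $f(s')\ge-M=\ell_j(s')$. Thus $f\in\Dip(I^j,\ell_j,\epsilon)$ for some $j$ with $|j|\le(r+1)/\delta$. By \eqref{NC},
\[
\limsup_{N\to\infty}\PP\big(f^N\text{ satisfies \eqref{Drop}}\big)\le\Big(\frac{2r+2}{\delta}+1\Big)\,C\exp\Big(-\frac{c\epsilon^3}{2M\delta}\Big),
\]
which tends to $0$ with $\delta$. Near concavity is preserved by the reflection $x\mapsto-x$, so the same bound holds with $f(t)-f(s)$ in place of $f(s)-f(t)$. By Steps 1 and 2, the probability that $|f^N|$ exceeds $M$ on $[-r-1,r+1]$ is small for large $M$. This completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(i)}\label{S3.2}
For $k\ge0$ let $\mathsf S_k$ be the statement that each of the sequences $\cL_1^N,\dots,\cL_k^N$ is tight in $C(\R)$. The statement $\mathsf S_0$ is vacuous. The following three key lemmas are proved in Section \ref{S4}.

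\begin{lemma}\label{Key1}
Let $k\ge0$ and assume $\mathsf S_k$.
\begin{enumerate}[label=(\roman*)]
\item Let $k\ge1$, and let $\tau_N$ be a random grid point in a fixed interval $[-r,r]$ that is measurable with respect to $\cL_{k+1}^N$. Then
\[
\lim_{\delta\downarrow0}\limsup_{N\to\infty}\PP\big(\cL_k^N(\tau_N)\le\cL^N_{k+1}(\tau_N)+\delta\big)=0 .
\]
\item For every compact interval $I$ and every $\eta>0$, the probability of the event
\[
\Ord(I,\eta)=\big\{\cL^N_j\le\cL_i^N+\eta\text{ on $I$ for all }1\le i\le j\le k+1\big\}
\]
tends to $1$ as $N\to\infty$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{Key2}
Let $k\ge0$ and assume $\mathsf S_k$. Then $\cL^N_{k+1}$ is nearly concave.
\end{lemma}

\begin{lemma}\label{Key3}
Let $k\ge0$ and assume $\mathsf S_k$. Then $\cL^N_{k+1}$ satisfies condition (b) of Proposition \ref{Criterion}.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}(i)]
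Put $\gamma=\lambda/\sigma_p$ and $K_\epsilon=\phi(\epsilon)/\sigma_p+1$. By Assumption 2,
\begin{equation}\label{Parabola}
\limsup_{N\to\infty}\PP\big(|\cL_1^N(\fl n)+\gamma n^2|\ge K_\epsilon\big)\le\epsilon\qquad\text{for all $n\in\Z$ and $\epsilon>0$.}
\end{equation}
Assume $\mathsf S_k$. By \eqref{Parabola} and Lemma \ref{Key1}(ii), the sequence $\cL^N_{k+1}$ satisfies condition (a) of Proposition \ref{Criterion}. Lemmas \ref{Key2} and \ref{Key3} supply the other two hypotheses, so $\mathsf S_{k+1}$ holds. By induction every coordinate of $\cL^N$ is tight. Hence $\cL^N$ is tight in the countable product $C(\R)^{\N}=C(\N\times\R)$.
\end{proof}

\subsection{Proof of Theorem \ref{Main}(ii)}\label{S3.3}
We need the Brownian limit of the measures $\QQ_N$, which is established in Section \ref{S6.2}. The second kind of floor below is used in the proof of Lemma \ref{Key1}.

\begin{lemma}\label{Limit}
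Let $N\to\infty$ along any subsequence. In the setting of Lemma \ref{Free}(i), suppose that $x_1>\dots>x_k$ and $y_1>\dots>y_k$. Let $g_N$ be floors of one of the following two kinds.
\begin{enumerate}[label=(\arabic*)]
\item We have $g_N\to g$ in $C(\R)$, where $g(a)<x_k$ and $g(b)<y_k$. In this case put $J=[a,b]$.
\item The floor $g_N$ equals $h_N$ at a grid point $t_N$ and $-\infty$ elsewhere, where $t_N\to t\in(a,b)$ and $h_N\to h\in\R$. In this case put $J=\{t\}$ and $g(t)=h$.
\end{enumerate}
Then the event $\{B_1>\dots>B_k\text{ on $[a,b]$, and }B_k>g\text{ on }J\}$ has positive probability, and $\QQ_N^{a_N,b_N,\vec x^N,\vec y^N,g_N}$ converges weakly to the law of $(B_1,\dots,B_k)$ conditioned on this event.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{Main}(ii)]
Let $\cL$ be a subsequential limit. By Skorokhod's representation theorem we may assume that $\cL^N\to\cL$ almost surely along the subsequence. Lemma \ref{Key1}(i) with $\tau_N=\fl t$ shows that $\cL_k(t)>\cL_{k+1}(t)$ almost surely, for each fixed $k$ and $t$.

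Fix $k$ and $a<b$. Let $F$ be a bounded continuous function of the top $k$ curves on $[a,b]$. Let $\Phi$ be a bounded continuous function of the values at finitely many points outside $\llbracket1,k\rrbracket\times[a,b]$. For large $N$ the variable $\Phi(\cL^N)$ is measurable with respect to $\cF_k(\fl a,\ce b)$, so
\[
\EE\big[\Phi(\cL^N)F(\cL^N)\big]=\EE\big[\Phi(\cL^N)\,\QQ_N[F]\big].
\]
Here $\QQ_N[F]$ is the mean of $F$ under the random measure in \eqref{Gibbs} for the interval $[\fl a,\ce b]$. Almost surely, the boundary data of these measures satisfy the hypotheses of Lemma \ref{Limit}, with floors of the first kind. Bounded convergence gives
\[
\EE\big[\Phi(\cL)F(\cL)\big]=\EE\big[\Phi(\cL)\,\QQ[F]\big],
\]
where $\QQ$ is the law of the conditioned bridges in Definition \ref{DefBGP} with $j=1$. The variables $\Phi(\cL)$ are closed under products. By continuity of the curves, they generate the $\sigma$-algebra of the values of $\cL$ outside $\llbracket1,k\rrbracket\times(a,b)$, with respect to which $\QQ[F]$ is measurable. The monotone class theorem now gives the required conditional law for $j=1$.

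In particular, almost surely $\cL_1>\dots>\cL_{k+1}$ on $[a,b]$. As $k$, $a$ and $b$ are arbitrary, $\cL$ is strictly ordered on $\R$. For $j>1$ we condition $\QQ$ further on its first $j-1$ curves. Since $\QQ$ is a product measure conditioned on an event, the remaining curves are then independent bridges conditioned on the corresponding section of that event. This is the law required in Definition \ref{DefBGP}.
\end{proof}

\section{Proof of three key lemmas}\label{S4}

In this section we write $\cL_i$ for $\cL_i^N$. We use the following estimate, whose proof is in Section \ref{S6.3}. Put $\kappa_k(x)=3k\exp(-x/(8k^2))$.

\begin{lemma}\label{Tube}
Fix $k\in\N$, an affine function $\ell$ and $D,u>0$. For all large $N$, the following bounds hold for all grid points $a<b\le a+D$, all $\vec x,\vec y\in\R^k$ and all floors $g$.
\begin{enumerate}[label=(\roman*)]
\item If $x_i\ge\ell(a)$ and $y_i\ge\ell(b)$ for all $i$, then
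\[
\QQ_N^{a,b,\vec x,\vec y,g}\Big(\min_{[a,b]}(X_k-\ell)\le-u\Big)\le\kappa_k(u^2/D).
\]
\item If $x_i\le\ell(a)$ and $y_i\le\ell(b)$ for all $i$, and $g\le\ell$ on $[a,b]$, then
\[
\QQ_N^{a,b,\vec x,\vec y,g}\Big(\max_{[a,b]}(X_1-\ell)\ge u\Big)\le\kappa_k(u^2/D).
\]
\end{enumerate}
\end{lemma}

\subsection{Proof of Lemma \ref{Key1}}\label{S4.1}
There is nothing to prove when $k=0$, so let $k\ge1$.

\medskip\noindent
{\bf Step 1.} We prove (i). Fix $\epsilon>0$ and put $a=\fl{-r-1}$ and $b=\ce{r+1}$. By $\mathsf S_k$ there is $M>1$ such that for all $N$, with probability at least $1-\epsilon$,
\begin{equation}\label{Bdd}
|\cL_i|\le M-1\quad\text{on $[a,b]$ for all $i\le k$.}
\end{equation}
Let $\vec z=(-M-1,\dots,-M-k)$, and let $g_{t,h}$ be the floor that equals $h$ at $t$ and $-\infty$ elsewhere. Define
\[
\pi_N(\delta)=\sup\Big\{\QQ_N^{a,b,\vec z,\vec z,g_{t,h}}\big(X_k(t)\le h+\delta\big):\ t\in\Delta\Z\cap[-r,r],\ |h|\le M\Big\}.
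\]

Put $h^*=\min(\cL_{k+1}(\tau_N),M)$. Let $E$ be the event that $h^*\ge-M$ and $\cL_i(a),\cL_i(b)\ge-M$ for all $i\le k$. Suppose that $\delta\le1$, that \eqref{Bdd} holds, and that $\cL_k(\tau_N)\le\cL_{k+1}(\tau_N)+\delta$. Then $E$ occurs and $\cL_k(\tau_N)\le h^*+\delta$. Now $\tau_N$, $h^*$ and $E$ are $\cF_k(a,b)$-measurable, and on $E$ the boundary data in \eqref{Gibbs} dominate $(\vec z,\vec z,g_{\tau_N,h^*})$. By Lemma \ref{Mon},
\[
\PP\big(\cL_k(\tau_N)\le\cL_{k+1}(\tau_N)+\delta\big)\le\epsilon+\pi_N(\delta).
\]

It remains to show that $\lim_{\delta\downarrow0}\limsup_N\pi_N(\delta)=0$. If this fails, then along a subsequence there are $\delta_N\to0$, $t_N\to t\in[-r,r]$ and $h_N\to h\in[-M,M]$ for which
\[
\QQ_N^{a,b,\vec z,\vec z,g_{t_N,h_N}}\big(X_k(t_N)-h_N-\delta_N\le0\big)
\]
stays bounded away from zero. But by Lemma \ref{Limit}, the variable $X_k(t_N)-h_N-\delta_N$ converges in law to a strictly positive variable. This is a contradiction.

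\medskip\noindent
{\bf Step 2.} We prove (ii). Cover $I$ by finitely many compact intervals $J$ of length $\rho>0$. For each of them let $\tau_N$ be the leftmost maximizer of $\cL_{k+1}$ on $J_N$, which is a grid point. By (i), with probability tending to one, $\cL_{k+1}(s)\le\cL_{k+1}(\tau_N)<\cL_k(\tau_N)$ for all $s\in J$. So, with probability tending to one,
\[
\max_I(\cL_{k+1}-\cL_k)\le\sup\big\{|\cL_k(t)-\cL_k(s)|:s\in I,\ |t-s|\le2\rho\big\}.
\]
Since $\cL_k$ is tight and $\rho$ is arbitrary, $\PP(\max_I(\cL_{k+1}-\cL_k)>\eta/k)\to0$. The same argument applies to $\cL_{i+1}-\cL_i$ for $i<k$, because $\mathsf S_k$ implies $\mathsf S_i$. Adding these bounds gives (ii). \qed

\subsection{Proof of Lemma \ref{Key2}}\label{S4.2}
Fix $I$, $\ell$ and $u$. Let $I'$ be the interval with the same center as $I$ and twice its length, so that $I_N\subset I'$ for large $N$. For grid points $a<b$ in $I_N$, let $E_{a,b}$ be the event that
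\begin{itemize}
\item $a$ and $b$ are the first and last grid points of $I_N$ at which $\cL_{k+1}\ge\ell$, and
\item $\cL_i\ge\ell-u/2$ at $a$ and at $b$, for all $i\le k+1$.
\end{itemize}
These events are disjoint, and $E_{a,b}\in\cF_{k+1}(a,b)$. We apply \eqref{Gibbs} and Lemma \ref{Tube}(i) to the top $k+1$ curves, with the line $\ell-u/2$, the depth $u/2$ and $D=2|I|$. For large $N$ this gives
\begin{equation}\label{SumAB}
\sum_{a<b}\PP\Big(E_{a,b}\cap\Big\{\min_{[a,b]}(\cL_{k+1}-\ell)\le-u\Big\}\Big)\le\kappa_{k+1}\Big(\frac{u^2}{8|I|}\Big)\sum_{a<b}\PP(E_{a,b})\le\kappa_{k+1}\Big(\frac{u^2}{8|I|}\Big).
\end{equation}

Suppose that $\cL_{k+1}\in\Dip(I,\ell,u)$, with times $s<t<s'$ as in Definition \ref{DefDip}. The function $\cL_{k+1}-\ell$ is affine between consecutive grid points. It is therefore non-negative at some grid point of $I_N$ on each side of $t$. If $\Ord(I',u/2)$ also occurs, then so does one of the events on the left of \eqref{SumAB}. By Lemma \ref{Key1}(ii), we obtain \eqref{NC} with $C=3(k+1)$ and $c=1/(64(k+1)^2)$. \qed

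\subsection{Proof of Lemma \ref{Key3}}\label{S4.3}
For $k=0$ the claim follows from \eqref{Parabola}. Let $k\ge1$ and fix $\epsilon>0$. Choose $d\in\N$ so large that $u=\gamma d^2/3$ satisfies
\[
u\ge K_\epsilon+2\qquad\text{and}\qquad\kappa_k\big(u^2/(3d)\big)\le\epsilon .
\]
Fix $n\in\Z$, and let $\ell$ be the affine function with $\ell(n\pm d)=-\gamma(n\pm d)^2+u$. Then $\ell(n)=-\gamma n^2-2u$. Put $a=\fl{n-d}$, $t=\fl n$ and $b=\fl{n+d}$, so that $b-a\le3d$.

By \eqref{Parabola} at the three points $n-d$, $n$, $n+d$ and Lemma \ref{Key1}(ii) with $\eta=1$, the event
\[
E=\big\{\cL_i(a)\le\ell(a)\text{ and }\cL_i(b)\le\ell(b)\text{ for all }i\le k\big\}\cap\big\{\cL_1(t)\ge\ell(t)+u\big\}
\]
satisfies $\limsup_N\PP(E^c)\le3\epsilon$. On the other hand, \eqref{Gibbs} and Lemma \ref{Tube}(ii) give
\[
\PP\big(E\cap\{\cL_{k+1}\le\ell\text{ on }[a,b]\}\big)\le\epsilon
\]
for large $N$. Therefore
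\[
\limsup_{N\to\infty}\PP\big(\cL_{k+1}\le\ell\text{ on }[n-d-1,n+d]\big)\le4\epsilon .
\]
Take $n=\pm(r+d+2)$, let $I^\pm$ be the two resulting intervals, and let $-M<0$ be a lower bound for the two lines on their intervals. This gives condition (b) with $4\epsilon$ in place of $\epsilon$. \qed

\section{Monotonicity lemma}\label{S5}

For these measures, Lemma \ref{Mon} was obtained from explicit couplings in \cite{Wu19,BCD21,DW21}. The coupling in \cite{DW21} has further properties, which we neither use nor reprove. The inequality alone is an instance of the criterion of Holley and Preston \cite{Hol74,Pre74}. We derive it from the four functions theorem of Ahlswede and Daykin \cite{AD78}, in the form given in \cite{KR80}, and we include the classical proof. The symbols $\vee$ and $\wedge$ denote the coordinatewise maximum and minimum.

\begin{lemma}\label{Four}
Let $f_1,\dots,f_4:\R^d\to[0,\infty)$ be bounded integrable Borel functions such that $f_1(w)f_2(w')\le f_3(w\vee w')f_4(w\wedge w')$ for all $w,w'$. Then $\int f_1\int f_2\le\int f_3\int f_4$.
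\end{lemma}

\begin{proof}
Restricting the four functions to a cube preserves the hypothesis, so we may assume that they have compact support. Let $d=1$. For $s<t$ put
\[
A=f_1(s)f_2(t),\quad B=f_1(t)f_2(s),\quad C=f_3(t)f_4(s),\quad D=f_3(s)f_4(t).
\]
The hypothesis gives $A,B\le C$ and $AB\le CD$. Hence $C(C+D-A-B)\ge(C-A)(C-B)\ge0$. So $A+B\le C+D$, which is also clear when $C=0$. Integrating over $s<t$ proves the claim.

For $d>1$, fix $w,w'\in\R^{d-1}$ and apply the case $d=1$ to $f_1(w,\cdot)$, $f_2(w',\cdot)$, $f_3(w\vee w',\cdot)$ and $f_4(w\wedge w',\cdot)$. This shows that the hypothesis survives integration of the last variable, and we conclude by induction.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Mon}]
If $b-a=\Delta$ the curves are deterministic and the claim is clear. Otherwise let $\rho$ and $\rho'$ be the densities, under the two measures, of the vector of values at the grid points in $(a,b)$. Up to normalization, each is a product of bounded factors $e^{-V(u-v)}$. Here $V$ is convex, and each of $u,v$ is a coordinate of the vector or a boundary value. For convex $V$ we have
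\[
V(u\vee u'-v\vee v')+V(u\wedge u'-v\wedge v')\le V(u-v)+V(u'-v'),
\]
because the two arguments on the left lie between the two on the right and have the same sum. For $V=H_N$ this extends by continuity to the case where $u$ or $u'$ is $-\infty$. Multiplying over all factors, and using the order of the boundary data, we get
\[
\rho(w)\rho'(w')\le\rho'(w\vee w')\rho(w\wedge w').
\]
Since $E$ is increasing, Lemma \ref{Four} applies to $f_1=\rho{\bf 1}_E$, $f_2=\rho'$, $f_3=\rho'{\bf 1}_E$ and $f_4=\rho$, where each indicator is evaluated with the endpoints of its own measure. Its conclusion is the desired inequality.
\end{proof}

\section{Estimates on $(H,H^{RW})$-Gibbsian line ensembles}\label{S6}

\subsection{Proof of Lemma \ref{Free}}\label{S6.1}
The invariance principle for bridges is classical \cite{Lig68}, and we recall the standard argument. Let $S_m$ be the linearly interpolated walk with jump density $q$, started from $0$, and let $q_m$ be the density of $S_m$. Let $\varphi_s$ be the centered normal density of variance $s$. The local limit theorem \cite[Chapter VII, Theorem 7]{Pet75} states that for a bounded density $q$ with mean $0$ and variance $1$,
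\[
\sup_{w\in\R}\big|\sqrt m\,q_m(\sqrt m\,w)-\varphi_1(w)\big|\to0\qquad\text{as }m\to\infty.
\]

Let $Y_{n,z}$ be the process $(n^{-1/2}S_{ns})_{s\in[0,1]}$ conditioned to end at $z$. We claim that if $n\to\infty$ and $z_n\to z$, then $Y_{n,z_n}$ converges in law to the Brownian bridge from $0$ to $z$. Fix $s\in(0,1)$ and put $m=\lceil sn\rceil$. With respect to the unconditioned walk, the first $m$ steps of the bridge have density
\[
\frac{q_{n-m}(\sqrt n\,(z_n-w))}{q_n(\sqrt n\,z_n)},\qquad\text{where }w=n^{-1/2}S_m .
\]
This converges uniformly in $w$ to the bounded continuous function $\varphi_{1-s}(z-w)/\varphi_1(z)$, which is the density of the Brownian bridge with respect to Brownian motion on $[0,s]$. Donsker's theorem thus gives convergence on $[0,s]$ for each $s<1$. Reversing the order of the steps shows that $z-Y_{n,z}(1-\cdot)$ has the same law as $Y_{n,z}$. This gives tightness on $[1-s,1]$ as well, and the claim follows.

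A free bridge from $(a,x)$ to $(b,y)$ has the law of
\[
t\mapsto x+\sqrt{b-a}\;Y_{n,z}\Big(\frac{t-a}{b-a}\Big),\qquad\text{where }n=\frac{b-a}{\Delta}\text{ and }z=\frac{y-x}{\sqrt{b-a}}.
\]
This proves (i). The probability in (ii) equals
\[
\PP\Big(\sqrt{b-a}\,\max_{s\in[0,1]}|Y_{n,z}(s)-sz|\ge v\Big),\qquad\text{with }z=\ell'\sqrt{b-a},
\]
where $\ell'$ is the slope of $\ell$. Along a sequence that realizes the upper limit, we may assume that $z$ converges, and that $n$ either tends to infinity or is constant. In the first case we use $b-a\le D$, the claim, and the bound $\PP(\max|\beta|\ge x)\le2e^{-2x^2}$ for a standard Brownian bridge $\beta$. In the second case the first $n-1$ steps have a uniformly bounded density with respect to the unconditioned walk. So $Y_{n,z}$ is tight, and the probability tends to $0$ because $b-a=n\Delta\to0$. \qed

\subsection{Proof of Lemma \ref{Limit}}\label{S6.2}
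The event in the lemma is $\{\Gamma>0\}$, where $\Gamma$ is the smallest of the numbers
\[
\min_{[a,b]}(B_i-B_{i+1})\quad(1\le i<k)\qquad\text{and}\qquad\min_J(B_k-g).
\]

\noindent
{\bf Step 1.} We show that $\PP(\Gamma>0)>0$ and $\PP(\Gamma=0)=0$. Let $e$ be the tent function on $[a,b]$ that vanishes at both ends and equals $1$ at the midpoint, and let $\zeta_i$ be the value of $B_i$ at the midpoint. The Gaussian vector $\zeta\in\R^k$ has a positive density and is independent of the curves $B_i-\zeta_ie$. We condition on these curves.

Then $\Gamma$ is a minimum of affine functions of $\zeta$, so it is concave and continuous. The differences that define $\Gamma$ are positive near $a$ and $b$, whenever they are considered there. Hence $\Gamma>0$ once $\zeta_k$ and all $\zeta_i-\zeta_{i+1}$ are large. So $\{\zeta:\Gamma>0\}$ is a non-empty open convex set. By concavity $\{\zeta:\Gamma=0\}$ lies in its boundary, which has Lebesgue measure zero. Both assertions follow.

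\medskip\noindent
{\bf Step 2.} By Lemma \ref{Free}(i) and Skorokhod's theorem, we may assume that the free bridges $X^N$ converge to $B$ almost surely. Let $W_N$ be their weight \eqref{Weight}. If $\Gamma>0$, then for large $N$ all of the $O(\Delta^{-1})$ arguments of $H_N$ in \eqref{Weight} are at most $-\Gamma/2$. If $\Gamma<0$, then the minimum is attained at a time in $(a,b)$, and for large $N$ some argument is at least $|\Gamma|/2$. By \eqref{HN} and Step 1, $W_N\to{\bf 1}\{\Gamma>0\}$ almost surely. For bounded continuous $F$ we conclude that
\[
\frac{\EE[F(X^N)W_N]}{\EE[W_N]}\longrightarrow\EE[F(B)\mid\Gamma>0],
\]
which is the asserted convergence. \qed

\subsection{Proof of Lemma \ref{Tube}}\label{S6.3}
Put $v=u/(4k)$. In case (i) let $\ell_i=\ell-3iv$, and in case (ii) let $\ell_i=\ell+3(k+1-i)v$. By Lemma \ref{Mon} we may assume that $x_i=\ell_i(a)$ and $y_i=\ell_i(b)$ for all $i$, and in case (i) also that $g=-\infty$. Since $(3k+1)v\le u$, the event that we want to bound is disjoint from
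\[
E=\big\{|X_i-\ell_i|<v\text{ on $[a,b]$ for all }i\le k\big\}.
\]
On $E$ every argument of $H_N$ in \eqref{Weight} is at most $-v+|\ell'|\Delta$, which is at most $-v/2$ for large $N$. By \eqref{HN}, on $E$ we have $W\ge\exp(-kD\Delta^{-1}H_N(-v/2))=1-o(1)$. Using $\EE[W]\le1$ and Lemma \ref{Free}(ii), we get
\[
\QQ_N^{a,b,\vec x,\vec y,g}(E)\ge\EE[W{\bf 1}_E]\ge1-2ke^{-2v^2/D}-o(1).
\]
Here the expectations are over the free bridges, and the error is uniform in $a$, $b$ and $g$. For large $N$ the right side is at least $1-3ke^{-2v^2/D}=1-\kappa_k(u^2/D)$. \qed

\end{document}
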